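\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\h}{H^{s}_{\e}}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Fractional magnetic Schr\"odinger equation: a short proof]
{Existence and multiplicity for the fractional magnetic Schr\"odinger equation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Ambrosio and d'Avenia on existence and multiplicity of solutions to
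\[
\e^{2s}(-\Delta)^{s}_{A/\e}u+V(x)u=f(|u|^{2})u\quad\mbox{in }\R^{N}
\]
for small $\e>0$. One convexity inequality yields both the Palais--Smale condition and the localization of low energy functions. No concentration-compactness argument and no solution of a limit problem is needed. The functions $A$ and $f$ need only be continuous, and the solutions obtained have pairwise different moduli.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the complex valued solutions, for small $\e>0$, of
\begin{equation}\label{P}
\e^{2s}(-\Delta)^{s}_{A/\e}u+V(x)u=f(|u|^{2})u\quad\mbox{in }\R^{N}.
\end{equation}
Here $s\in(0,1)$, $N>2s$, the potentials $V:\R^N\to\R$ and $A:\R^N\to\R^N$ are continuous, and
\[
(-\Delta)^{s}_{A}u(x):=c_{N,s}\lim_{r\to0}\int_{|x-y|>r}
\frac{u(x)-e^{\imath(x-y)\cdot A(\frac{x+y}{2})}u(y)}{|x-y|^{N+2s}}\,dy,
\]
where $c_{N,s}>0$ is the normalizing constant of the fractional Laplacian. This operator was introduced by d'Avenia and Squassina \cite{DS}. For $s=1/2$ it goes back to Ichinose and Tamura \cite{IT}. On $V$ we impose the condition of Rabinowitz \cite{Rab},
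\begin{equation}\label{V}\tag{V}
0<V_0:=\inf_{\R^N}V<V_\infty:=\liminf_{|x|\to\infty}V(x)\le\infty .
\end{equation}

Following the method of Benci and Cerami \cite{BC}, Cingolani and Lazzo \cite{CL} bounded the number of semiclassical states from below by the category of the set where $V$ is minimal, for $s=1$ and $A=0$. Magnetic fields were included in \cite{C,AFF}, and the case $s<1$, $A=0$ was studied by Figueiredo and Siciliano \cite{FS}. For \eqref{P} the result is due to Ambrosio and d'Avenia \cite{AD}. Their proof uses a vanishing lemma of Lions type, a splitting of Palais--Smale sequences, the compactness up to translations of minimizing sequences for the autonomous problem, and the decay of its ground states \cite{FQT}. Later Ambrosio \cite{Am} treated continuous nonlinearities and a local condition on $V$, which we do not consider. That work adds a penalization to the same scheme and also relies on the Lions lemma and on the limit problem. Our purpose is to prove the theorems of \cite{AD} without any of these tools.

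Let $f:[0,\infty)\to\R$ be continuous and $F(t):=\int_0^tf(\tau)\,d\tau$. We require that
\begin{enumerate}[label=($f_\arabic*$),ref=$f_\arabic*$]
\item\label{f1} $f(0)=0$ and $f$ is strictly increasing;
\item\label{f2} $f(t)\le C(1+t^{\frac{q-2}{2}})$ for some $q\in(2,2^*_s)$, where $2^*_s:=2N/(N-2s)$;
\item\label{f3} $\frac{\theta}{2}F(t)\le tf(t)$ for some $\theta>2$ and all $t>0$.
\end{enumerate}
These assumptions follow from those of \cite{AD}, where in addition $N\ge3$, $A$ is H\"older continuous, and $f$ is of class $C^1$ with $f'$ bounded below by a positive multiple of a power.

We begin with the existence result, \cite[Theorem 1.1]{AD}.

\begin{Th}\label{thex}
Under \eqref{V} and \textup{(\ref{f1})--(\ref{f3})}, equation \eqref{P} has a ground state solution for all sufficiently small $\e>0$.
\end{Th}

For the multiplicity result, put
\[
M:=\{x\in\R^N:V(x)=V_0\},\qquad M_\delta:=\{x\in\R^N:\dist(x,M)<\delta\}.
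\]
By \eqref{V}, $M$ is compact and nonempty. As usual, $\cat_{M_\delta}(M)$ is the smallest cardinality of a cover of $M$ by closed sets contractible in $M_\delta$.

\begin{Th}\label{thmf}
Suppose that \eqref{V} and \textup{(\ref{f1})--(\ref{f3})} hold, and let $\delta>0$. Then for all sufficiently small $\e>0$ equation \eqref{P} has at least $\cat_{M_\delta}(M)$ nontrivial solutions whose moduli are pairwise different.
\end{Th}

This contains \cite[Theorem 1.2]{AD}. Multiplying a solution by a constant phase gives another solution, so it matters that such copies are counted only once here.

The idea is to regard $f(|u|^2)$ as a linear potential. By the convexity of $F$, if the quadratic form of $(-\Delta)^s+\mu-f(|u|^2)$ is nonpositive at some $v\ne0$, then the energy of $u$ on the set $\{v\ne0\}$ is at least the autonomous level $c_\mu$ (Lemma \ref{key}). We use this twice.
\begin{itemize}
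\item For $v=|u_n-u|$, where $u$ is the weak limit of a Palais--Smale sequence $(u_n)$, it gives strong convergence.
\item For $v$ equal to $|u|$ times a well placed cut-off, it shows that a low energy function has almost all its energy in one small ball near $M$. We therefore take the barycenter of the energy density instead of that of $|u|^2$.
\end{itemize}

The ingredients have a history. Convexity in the variable $|u|^2$ was already exploited by Nehari \cite{N}. Lemma \ref{key} is a form of the duality between interpolation inequalities and the eigenvalue bounds of Keller, Lieb and Thirring; see \cite{DELL} for the magnetic case. Placing a cut-off by averaging over its translations is an idea of Lieb \cite{L}, extended to $(-\Delta)^s$ in \cite{DN}, and the identity behind it is the nonlocal IMS formula \cite{LY,FLS}. Closest in spirit is the work of Fournais and Raymond \cite{FR}, who use sliding partitions of unity in place of concentration-compactness for ground states with $s=1$ and a pure power. The reduction to the unit sphere is that of Szulkin and Weth \cite{SW}, also used in \cite{Am}. The modulated test functions and the topological scheme are those of \cite{BC,CL,C,AD}. What we add is the way Lemma \ref{key} is used in Propositions \ref{PS} and \ref{loc}. Apart from textbook functional analysis, we quote only the basic properties of $H^s$, Ekeland's principle and the deformation lemma.

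Section \ref{sec2} sets up the function space. Section \ref{sec3} contains the convexity inequality and the proof of Theorem \ref{thex}, and Section \ref{sec4} the proof of Theorem \ref{thmf}.

\subsection*{Notations}
We write $|\cdot|_p$ for the norm of $L^p(\R^N)$, $B_r(z)$ for the open ball with center $z$ and radius $r$, and $H^s$ for $H^s(\R^N,\C)$. An integral without a domain is over the whole space, and $C$ is a positive constant that may vary.

\section{The space $\h$}\label{sec2}

Replacing $u$ by $u(\e\,\cdot)$ turns \eqref{P} into
\begin{equation}\label{Pe}
(-\Delta)^s_{A_\e}u+V_\e u=f(|u|^2)u\quad\mbox{in }\R^N,
\qquad A_\e:=A(\e\,\cdot),\quad V_\e:=V(\e\,\cdot).
\end{equation}
For a continuous vector field $\A$ let
\[
[u]_{\A}^2:=\frac{c_{N,s}}{2}\iint
\frac{|u(x)-e^{\imath(x-y)\cdot\A(\frac{x+y}{2})}u(y)|^2}{|x-y|^{N+2s}}\,dx\,dy,
\qquad [u]:=[u]_0 .
\]
We work in
\[
\h:=\{u\in L^2(\R^N,\C):\|u\|_\e<\infty\},\qquad
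\|u\|_\e^2:=[u]_{A_\e}^2+\int V_\e|u|^2\,dx.
\]
This space is complete by Fatou's lemma, and we view it as a real Hilbert space with scalar product $\langle\cdot,\cdot\rangle_\e$. The triangle inequality in $\C$ gives the diamagnetic inequality of \cite{DS},
\begin{equation}\label{DI}
[\,|u|\,]\le[u]_{A_\e}.
\end{equation}

From \cite[Theorems 2.4, 6.5 and 7.1]{DPV} we recall that $C_c^\infty$ is dense in $H^s$, that $H^s$ embeds in $L^p$ for $2\le p\le2^*_s$, and that $H^s(B)$ embeds compactly in $L^2(B)$ for each ball $B$.

\begin{Lem}\label{emb}
The space $\h$ embeds continuously in $L^p(\R^N,\C)$ for $2\le p\le 2^*_s$, and compactly in $L^2(B,\C)$ for each ball $B$.
\end{Lem}

\begin{proof}
The first claim follows from \eqref{DI}; in particular $\h$ is the space used in \cite{AD}. Since $A_\e$ is bounded on $B$, for $x,y\in B$ we have
\[
|u(x)-u(y)|\le|u(x)-e^{\imath(x-y)\cdot A_\e(\frac{x+y}{2})}u(y)|+C|x-y||u(y)|.
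\]
As $|x|^{2-N-2s}$ is locally integrable, restriction is a bounded map from $\h$ to $H^s(B,\C)$.
\end{proof}

\begin{Lem}\label{supp}
If $\phi\in H^s$ vanishes outside $B_L(0)$, then for every $\ell>0$
\[
[\phi]_{\A}\le[\phi]+C\Big(\ell^{1-s}\sup_{B_{L+\ell}(0)}|\A|+\ell^{-s}\Big)|\phi|_2,
\qquad C=C(N,s).
\]
\end{Lem}

\begin{proof}
By Minkowski's inequality, $[\phi]_\A-[\phi]$ is at most the square root of
\[
\frac{c_{N,s}}{2}\int_{B_L(0)}|\phi(y)|^2\int
\frac{|e^{\imath(x-y)\cdot\A(\frac{x+y}{2})}-1|^2}{|x-y|^{N+2s}}\,dx\,dy .
\]
Use $|e^{\imath t}-1|\le|t|$ where $|x-y|<\ell$, and $|e^{\imath t}-1|\le2$ elsewhere.
\end{proof}

Finally we record what is needed about $f$. By (\ref{f1}) and (\ref{f2}), for each $\xi>0$,
\begin{equation}\label{growth}
0\le f(t^2)\le\xi+C_\xi|t|^{q-2}.
\end{equation}
By (\ref{f3}), $F(t)\ge F(1)t^{\theta/2}$ for $t\ge1$, so that $f(t)\ge F(t)/t\to\infty$ as $t\to\infty$, and
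\begin{equation}\label{G}
G(t):=\tfrac12\big(tf(t)-F(t)\big)\ge\kappa\,tf(t)\ge0,
\qquad\kappa:=\tfrac12-\tfrac1\theta>0 .
\end{equation}

\section{Existence of a ground state}\label{sec3}

By Lemma \ref{emb} and \eqref{growth}, the functional
\[
J_\e(u):=\frac12\|u\|_\e^2-\frac12\int F(|u|^2)\,dx
\]
is of class $C^1$ on $\h$, with $\langle J_\e'(u),v\rangle=\langle u,v\rangle_\e-\operatorname{Re}\int f(|u|^2)u\bar v\,dx$. Its critical points are by definition the (weak) solutions of \eqref{Pe}. The nontrivial ones lie in the Nehari set
\[
\N_\e:=\Big\{u\in\h\setminus\{0\}:\|u\|_\e^2=\int f(|u|^2)|u|^2\,dx\Big\},
\]
and a \emph{ground state} is a solution that minimizes $J_\e$ on $\N_\e$. The next lemma is standard \cite{SW}; we include its proof.

\begin{Lem}\label{Neh}
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $u\ne0$ there is a unique $t_u>0$ with $m_\e(u):=t_uu\in\N_\e$. It depends continuously on $u$, and
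\[
E_\e(u):=\max_{t\ge0}J_\e(tu)=J_\e(m_\e(u)).
\]
\item There is $\rho>0$ such that every $u\in\N_\e$ satisfies
\[
|u|_q\ge\rho,\qquad\|u\|_\e\ge\rho,\qquad
J_\e(u)=\int G(|u|^2)\,dx\ge\kappa\|u\|_\e^2 .
\]
\item $E_\e$ is of class $C^1$ on $\h\setminus\{0\}$, and $E_\e'(u)=t_uJ_\e'(m_\e(u))$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) We have $\frac{d}{dt}J_\e(tu)=t\big(\|u\|_\e^2-\int f(t^2|u|^2)|u|^2dx\big)$. The integral is continuous in $(t,u)$ and increases strictly from $0$ to $\infty$ with $t$.

(ii) On $\N_\e$, \eqref{growth} with $\xi=V_0/2$ gives $\|u\|_\e^2\le C|u|_q^q$. Since $|u|_q\le C\|u\|_\e$ and $q>2$, both norms are bounded away from zero. The last assertion follows from \eqref{G}.

(iii) By maximality,
\[
J_\e(t_uv)-J_\e(t_uu)\le E_\e(v)-E_\e(u)\le J_\e(t_vv)-J_\e(t_vu).
\]
By the mean value theorem and (i), both bounds equal $t_u\langle J_\e'(t_uu),v-u\rangle+o(\|v-u\|_\e)$ as $v\to u$.
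\end{proof}

Let $S_\e$ be the unit sphere of $\h$. Since $E_\e$ is constant on rays, its gradient at a point of $S_\e$ is tangent to $S_\e$. Hence $m_\e$ maps the critical points of $E_\e|_{S_\e}$ to nontrivial solutions of \eqref{Pe}.

Lemma \ref{Neh} uses \eqref{V} only through $\inf V>0$. So for $\mu>0$ it also applies to
\[
I_\mu(v):=\frac12\big([v]^2+\mu|v|_2^2\big)-\frac12\int F(|v|^2)\,dx,\qquad v\in H^s,
\]
whose Nehari set we call $\M_\mu$. Set
\[
c_\mu:=\inf_{\M_\mu}I_\mu=\inf_{v\ne0}\max_{t\ge0}I_\mu(tv)>0.
\]
We shall not need to know whether this infimum is attained.

\begin{Lem}\label{levels}
The function $\mu\mapsto c_\mu$ is strictly increasing and left continuous.
\end{Lem}

\begin{proof}
Every ray meets $\M_\mu$, so for all $\mu,\nu>0$
\[
c_\nu\ge\inf_{v\in\M_\mu}\Big(I_\mu(v)+\frac{\nu-\mu}{2}|v|_2^2\Big).
\]
If $\nu>\mu$ and $c_\nu\le c_\mu$, we get $v_n\in\M_\mu$ with $I_\mu(v_n)\to c_\mu$ and $|v_n|_2\to0$. By Lemma \ref{Neh}(ii), $(v_n)$ is bounded in $H^s$. Then $|v_n|_q\to0$ by interpolation, which contradicts $|v_n|_q\ge\rho$. If $\nu<\mu$, the bound $\kappa\mu|v|_2^2\le I_\mu(v)$ on $\M_\mu$ gives $c_\nu\ge(1-\frac{\mu-\nu}{2\kappa\mu})c_\mu$, and left continuity follows.
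\end{proof}

Here is the inequality on which the paper rests.

\begin{Lem}\label{key}
Let $\mu>0$, $u\in\h$ and $v\in H^s\setminus\{0\}$. If
\[
[v]^2+\mu|v|_2^2\le\int f(|u|^2)|v|^2\,dx,
\qquad\mbox{then}\qquad
c_\mu\le\int_{\{v\ne0\}}G(|u|^2)\,dx .
\]
\end{Lem}

\begin{proof}
Since $F$ is convex, $F(\tau)\ge F(\sigma)+f(\sigma)(\tau-\sigma)=f(\sigma)\tau-2G(\sigma)$ for $\sigma,\tau\ge0$. Take $\sigma=|u|^2$, $\tau=t^2|v|^2$ and integrate over $\{v\ne0\}$. For every $t\ge0$ this gives
\[
I_\mu(tv)\le\frac{t^2}{2}\Big([v]^2+\mu|v|_2^2-\int f(|u|^2)|v|^2\,dx\Big)
+\int_{\{v\ne0\}}G(|u|^2)\,dx,
\]
and the first term on the right is nonpositive.
\end{proof}

Its first consequence is compactness, with the same proof for finite and infinite $V_\infty$.

\begin{Prop}\label{PS}
Let $\e>0$ and $0<\mu<V_\infty$. Every sequence $(w_n)\subset S_\e$ with $E_\e(w_n)<c_\mu$ and $E_\e'(w_n)\to0$ has a convergent subsequence.
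\end{Prop}

\begin{proof}
Let $u_n:=m_\e(w_n)$. By Lemma \ref{Neh}, $(u_n)$ is bounded and $t_{w_n}=\|u_n\|_\e\ge\rho$, so $J_\e'(u_n)\to0$. Along a subsequence, $v_n:=u_n-u$ tends to $0$ weakly in $\h$, in $L^2_{\rm loc}$ and a.e., for some $u\in\h$.

The sequences $|v_n|$ and $|u_n|^{q-2}|v_n|$ are bounded in $L^2$ and in $L^{q/(q-1)}$ respectively and tend to $0$ a.e., hence weakly in these spaces. By \eqref{growth}, $\int f(|u_n|^2)|u||v_n|\,dx\to0$. Since also $\langle u,v_n\rangle_\e\to0$, the relation $\langle J_\e'(u_n),v_n\rangle\to0$ becomes
\begin{equation}\label{vn}
\|v_n\|_\e^2=\int f(|u_n|^2)|v_n|^2\,dx+o(1).
\end{equation}
Now $\int G(|u_n|^2)\,dx=E_\e(w_n)<c_\mu$. So Lemma \ref{key} with $v=|v_n|$, together with \eqref{DI}, forces
\[
\int f(|u_n|^2)|v_n|^2\,dx\le[v_n]_{A_\e}^2+\mu|v_n|_2^2 .
\]
Inserting this in \eqref{vn} we find $\int(V_\e-\mu)|v_n|^2dx\le o(1)$. Outside some ball $V_\e-\mu$ is bounded below by a positive constant, and on that ball $v_n\to0$ in $L^2$. Thus $|v_n|_2\to0$, and $|v_n|_q\to0$ by interpolation. By \eqref{vn} and \eqref{growth},
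\[
\|v_n\|_\e^2\le C\big(|v_n|_2^2+|u_n|_q^{q-2}|v_n|_q^2\big)+o(1)\to0 .
\]
Hence $u_n\to u\ne0$, and $w_n=u_n/\|u_n\|_\e$ converges.
\end{proof}

To produce functions of low energy we use one fixed compactly supported profile.

\begin{Lem}\label{test}
Let $a>c_{V_0}$. There is $\omega\in C_c^\infty(\R^N,\C)\setminus\{0\}$ such that
\[
\Psi_{\e,y}(x):=e^{\imath A(y)\cdot x}\,\omega\Big(x-\frac{y}{\e}\Big),\qquad y\in M,
\]
depends continuously on $y$ in $\h$, and $\max_{y\in M}E_\e(\Psi_{\e,y})<a$ for all small $\e$.
\end{Lem}

\begin{proof}
By density and Lemma \ref{Neh} we can choose $\omega$ with $\max_{t\ge0}I_{V_0}(t\omega)<a$. For fixed $\e$, the map $y\mapsto\Psi_{\e,y}$ is continuous into $H^s$ and the supports stay in one ball. By Lemma \ref{supp} with $\ell=1$ it is continuous into $\h$.

With $\A_{\e,y}(x):=A(y+\e x)-A(y)$, a translation gives
\[
\|\Psi_{\e,y}\|_\e^2=[\omega]_{\A_{\e,y}}^2+\int V(y+\e x)|\omega(x)|^2\,dx .
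\]
As $\e\to0$, we have $\A_{\e,y}\to0$ and $V(y+\e\,\cdot)\to V_0$ uniformly on bounded sets and uniformly in $y\in M$. Letting $\e\to0$ and then $\ell\to\infty$ in Lemma \ref{supp}, we get
\[
\limsup_{\e\to0}\max_{y\in M}\|\Psi_{\e,y}\|_\e^2\le Q_0:=[\omega]^2+V_0|\omega|_2^2 .
\]
Finally $E_\e(\Psi_{\e,y})=g(\|\Psi_{\e,y}\|_\e^2)$, where
\[
g(Q):=\frac12\sup_{t\ge0}\Big(t^2Q-\int F(t^2|\omega|^2)\,dx\Big).
\]
The function $g$ is nondecreasing and convex, and it is finite because $F(t)/t\to\infty$. So it is continuous, and $g(Q_0)<a$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thex}]
Fix $\mu\in(V_0,V_\infty)$. By Lemmas \ref{levels} and \ref{test}, $0<\inf_{S_\e}E_\e<c_\mu$ for small $\e$. Ekeland's principle gives a minimizing sequence $(w_n)\subset S_\e$ with $E_\e'(w_n)\to0$. By Proposition \ref{PS} a subsequence converges to a minimizer $w$, and $m_\e(w)$ is a ground state.
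\end{proof}

\section{Proof of Theorem \ref{thmf}}\label{sec4}

We first fix some constants. Let $r:=\delta/4$ and take $R$ with $M_\delta\subset B_R(0)$. By \eqref{V}, the number $V_1:=\inf_{\R^N\setminus M_r}V$ satisfies $V_0<V_1\le V_\infty$. Pick $\mu\in(V_0,V_1)$. By Lemma \ref{levels} there are $\nu\in(0,V_0)$ and $a\in(c_{V_0},c_\mu)$ such that
\begin{equation}\label{choice}
2R\Big(1-\frac{c_\nu}{a}\Big)<r .
\end{equation}
Let $\Upsilon$ be the nearest point projection of $\R^N$ onto $\overline{B_R(0)}$. We define the barycenter of $u\in\N_\e$ as
\[
\beta_\e(u):=\frac{1}{J_\e(u)}\int\Upsilon(\e x)\,G(|u|^2)\,dx .
\]
By Lemma \ref{Neh}(ii) this is the mean of $\Upsilon(\e\,\cdot)$ with respect to a probability measure. It is continuous in $u$, because $u\mapsto G(|u|^2)$ is continuous from $\h$ to $L^1$ by \eqref{growth}.

The second consequence of Lemma \ref{key} is the following.

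\begin{Prop}\label{loc}
For all small $\e$, every $u\in\N_\e$ with $J_\e(u)\le a$ satisfies $\beta_\e(u)\in M_\delta$.
\end{Prop}

\begin{proof}
Fix a real $\chi\in C_c^\infty(B_r(0))$ with $|\chi|_2=1$, and let $\e$ be so small that
\[
\lambda:=\e^{2s}[\chi]^2\le\min\{V_0-\nu,\,V_1-\mu\}.
\]
For $z\in\R^N$ put $\chi_z(x):=\chi(\e x-z)$ and $v_z:=\chi_zw$, where $w:=|u|$. Since $\int\chi_z(x)^2dz=1$ for every $x$, expanding the squares gives
\[
\int\big(v_z(x)-v_z(y)\big)^2dz
=\big(w(x)-w(y)\big)^2+w(x)w(y)\int\big(\chi_z(x)-\chi_z(y)\big)^2dz .
\]
Moreover, for every $x$, a change of variables shows that
\[
\frac{c_{N,s}}{2}\iint\frac{(\chi_z(x)-\chi_z(y))^2}{|x-y|^{N+2s}}\,dy\,dz=\lambda .
\]
Using $2w(x)w(y)\le w(x)^2+w(y)^2$ and the symmetry in $x,y$, we obtain $\int[v_z]^2dz\le[w]^2+\lambda|w|_2^2$. Together with \eqref{DI} this yields
\[
\int\Big([v_z]^2+\int\big(V_\e-\lambda-f(|u|^2)\big)v_z^2\,dx\Big)dz
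\le\|u\|_\e^2-\int f(|u|^2)|u|^2\,dx=0 .
\]
The integrand on the left vanishes when $v_z=0$, and $v_z\ne0$ for a set of $z$ of positive measure. So there is $z$ with $v_z\ne0$ at which the integrand is nonpositive. As $v_z$ vanishes unless $\e x\in B_r(z)$, this gives
\begin{equation}\label{good}
[v_z]^2+\Big(\inf_{B_r(z)}V-\lambda\Big)|v_z|_2^2\le\int f(|u|^2)v_z^2\,dx .
\end{equation}

If $B_r(z)$ did not meet $M_r$, the coefficient in parentheses would be at least $V_1-\lambda\ge\mu$, and Lemma \ref{key} would give $c_\mu\le J_\e(u)\le a$, which is false. Hence $\dist(z,M)<2r$, and $B_r(z)\subset M_\delta\subset B_R(0)$. In any case the coefficient is at least $V_0-\lambda\ge\nu$, so \eqref{good} and Lemma \ref{key} give
\[
\int_{\{\e x\in B_r(z)\}}G(|u|^2)\,dx\ge c_\nu\ge\frac{c_\nu}{a}\,J_\e(u).
\]
Now $|\Upsilon(\e x)-z|$ is less than $r$ when $\e x\in B_r(z)$, and at most $2R$ everywhere. By \eqref{choice},
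\[
|\beta_\e(u)-z|\le r+2R\Big(1-\frac{c_\nu}{a}\Big)<2r,
\]
and therefore $\dist(\beta_\e(u),M)<4r=\delta$.
\end{proof}

It remains to run the Ljusternik--Schnirelmann argument. We write it out, since we want to count moduli. Put
\[
\Sigma^c:=\{w\in S_\e:E_\e(w)\le c\},\qquad
K_c:=\{w\in S_\e:E_\e(w)=c,\ E_\e'(w)=0\}.
\]
We use the classical deformation lemma for a $C^1$ function on a Hilbert sphere (see \cite[Lemma 5.15]{W}), in the following form. \emph{Suppose that $E_\e|_{S_\e}$ satisfies the Palais--Smale condition at the level $c$, and let $U\supset K_c$ be open in $S_\e$ (possibly empty). Then for every small $\eta>0$ there is a homotopy $h_t:S_\e\to S_\e$, $t\in[0,1]$, such that}
\begin{equation}\label{def}
h_0=\mathrm{id},\qquad E_\e\circ h_t\le E_\e,\qquad
h_1(\Sigma^{c+\eta}\setminus U)\subset\Sigma^{c-\eta}.
\end{equation}
By Proposition \ref{PS} it applies at every level $c<a$.

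\begin{proof}[Proof of Theorem \ref{thmf}]
Let $\omega$ be given by Lemma \ref{test}, with support in $B_L(0)$. Take $\e<\delta/L$ so small that Lemma \ref{test} and Proposition \ref{loc} apply. We then have continuous maps
\[
\Phi:M\to\Sigma^{a'},\quad\Phi(y):=\frac{\Psi_{\e,y}}{\|\Psi_{\e,y}\|_\e},
\qquad\qquad
b:=\beta_\e\circ m_\e:\Sigma^a\to M_\delta,
\]
for some $a'<a$. Call a closed subset of $\Sigma^a$ \emph{trivial} if the restriction of $b$ to it is homotopic in $M_\delta$ to a constant. For $c<a$ let $\gamma(c)\le\infty$ be the least number of trivial sets that cover $\Sigma^c$. The function $\gamma$ is nondecreasing and vanishes for $c\le0$.

The function $\Phi(y)$ vanishes unless $|\e x-y|<\e L$, so $|b(\Phi(y))-y|\le\e L<\delta$. Hence the segments from $y$ to $b(\Phi(y))$ give a homotopy in $M_\delta$ between the inclusion of $M$ and $b\circ\Phi$. The preimage under $\Phi$ of a trivial set is therefore closed and contractible in $M_\delta$, and
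\begin{equation}\label{lower}
\cat_{M_\delta}(M)\le\gamma(a').
\end{equation}

Let $n(c)$ be the number of values that $b$ takes on $K_c$. Both $J_\e(u)$ and $\beta_\e(u)$ depend only on $|u|$ when $u\in\N_\e$. So \eqref{Pe} has at least $\sum_{c<a}n(c)$ nontrivial solutions with pairwise different moduli, and we may assume that this sum is finite. By \eqref{lower} it suffices to prove that
\begin{equation}\label{count}
\gamma(c)\le\sum_{d\le c}n(d)\qquad\mbox{for all }c<a .
\end{equation}

Suppose not, and let $c\in[0,a)$ be the infimum of the levels at which \eqref{count} fails. Around each point of $b(K_c)$ take a closed ball contained in the open set $M_\delta$. The preimages of these balls under $b$ are $n(c)$ trivial sets. Since $c<a$, their union contains an open neighborhood $U$ of $K_c$ in $S_\e$. Take $\eta<a-c$ and $h_t$ as in \eqref{def}. If $X$ is trivial, then so is $\Sigma^a\cap h_1^{-1}(X)$, as the homotopy $b\circ h_t$ shows. Thus $\Sigma^{c+\eta}\setminus U$ is covered by $\gamma(c-\eta)$ trivial sets, and
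\[
\gamma(c+\eta)\le\gamma(c-\eta)+n(c)\le\sum_{d\le c}n(d).
\]
So \eqref{count} holds on all of $[c,c+\eta]$, contrary to the choice of $c$.
\end{proof}

\end{document}
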